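# On three-body terms in the operator product expansion of the spin-orbit coupled bosonic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-momentum tail of a Rabi-coupled or spin-orbit coupled Bose gas is fixed by the operator product expansion (OPE) of $\psi^\dagger_{\sigma'}$ and $\psi_\sigma$. Gupta and Tiwari recently obtained its leading non-analytic term, of order $r$, which gives the $k^{-4}$ tail. We determine every two-body and three-body term through order $r^3$, that is $k^{-6}$, for any number of spin components and any linear spin-orbit coupling. The Efimov effect enters at order $k^{-5}$ through a matrix of three-body contacts. At order $k^{-6}$, two-body and three-body operators mix and produce a logarithm. It is present even for spinless bosons, where it reads $-47.0\,(C_3/a)\,k^{-6}\ln k$. For three atoms we derive the expansion with a remainder $O(k^{-6.77})$.

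## I. Introduction

Raman lasers can couple the hyperfine states of ultra-cold bosons to their motion. The resulting gases have been realized experimentally and have a rich phase diagram [1,2]. We consider $n$ spin components with the action ($\hbar=m=1$)

$$
S=\int dt\,d^3x\Big[\psi^\dagger\big(i\partial_t-h(-i\nabla)\big)\psi-\tfrac12U_{\alpha\beta,\alpha'\beta'}\psi^\dagger_\alpha\psi^\dagger_\beta\psi_{\alpha'}\psi_{\beta'}\Big],\qquad h(\mathbf k)=\frac{k^2}{2}+\mathbf k\cdot\mathbf A+V. \tag{1}
$$

Here $V$ and the components of $\mathbf A$ are arbitrary Hermitian spin matrices. The coupling acts on symmetric two-spin states and depends on the cutoff $\Lambda$ as

$$
U^{-1}=\frac{\gamma}{4\pi}-\frac{\Lambda}{2\pi^2}, \tag{2}
$$

where $\gamma$ is a finite Hermitian matrix of inverse scattering lengths. The Raman-coupled gas has $n=2$, $\mathbf A=\kappa_0\sigma_z\hat{\mathbf x}$, $V=(\kappa_0^2+\Omega\sigma_x)/2$ and $U=\mathrm{diag}(g,\lambda,g)$. The coherently coupled gas has $\mathbf A=0$.

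We are interested in the operator

$$
\rho_{\sigma\sigma'}(\mathbf k,\mathbf R)=\int d^3r\,e^{-i\mathbf k\cdot\mathbf r}\,\psi^\dagger_{\sigma'}(\mathbf R-\tfrac12\mathbf r)\,\psi_\sigma(\mathbf R+\tfrac12\mathbf r), \tag{3}
$$

whose integral over $\mathbf R$ is the momentum distribution. Its large-$k$ expansion is equivalent to the non-analytic part of the OPE, since

$$
k^{-z}\ \longleftrightarrow\ c(z)\,r^{z-3},\qquad c(z)=\frac{\Gamma(\frac{3-z}{2})}{2^z\pi^{3/2}\Gamma(\frac z2)}. \tag{4}
$$

The leading term is Tan's $k^{-4}$ tail [3,4]. Gupta and Tiwari [5] derived it for the Raman-coupled Bose gas and showed that its Wilson coefficient is independent of $\kappa_0$ and $\Omega$. They left the Efimov effect as an open problem.

For spinless bosons, the log-periodic $k^{-5}$ tail was found by Castin and Werner [6] and by Braaten, Kang and Platter [7], who also treated three-component fermions. Recent work on mass-imbalanced trimers is at the same subleading order [8]. Terms of order $k^{-6}$ are known for two-component fermions, without [9] and with [10,11] spin-orbit coupling, but no three-body operator contributes to them. The Efimov spectrum has been studied with spin-orbit [12] and Rabi [13] coupling. We know of no earlier calculation of the three-body tail for these systems, or of the $k^{-6}$ tail in the presence of the Efimov effect.

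We will arrive at an expansion of the schematic form

$$
\rho\sim\frac{d^\dagger d}{k^4}+\frac{d^\dagger(\nabla,\mathbf A)d+T^\dagger T}{k^5}+\frac{d^\dagger(\nabla^2,\partial_t,V,\dots)d+T^\dagger(\nabla,\mathbf A,\gamma)T+\ln k\;T^\dagger\gamma T}{k^6}, \tag{5}
$$

where $d$ annihilates a pair and $T$ annihilates a triple. The complete result is Eq. (28). We derive it, with a bound on the remainder, between states of up to three atoms. As in Refs. [4,5,7], its use in a many-body state rests on the state independence of Wilson coefficients. Operators that annihilate four or more atoms cannot change our coefficients, and we do not compute theirs.

## II. Amplitudes

Consider three atoms of energy $E$, and let $\mathbf q_j$ be their momenta $\mathbf k_j$ minus one third of the total momentum. A subscript $j$ on a spin matrix means that it acts on atom $j$. We write $\int_p=\int d^3p/(2\pi)^3$. For contact interactions the wave function is

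$$
\Psi=G\sum_{j=1}^3\xi_j(\mathbf q_j),\qquad G=\Big(\sum_jh_j(\mathbf k_j)-E\Big)^{-1}. \tag{6}
$$

The amplitude $\xi\equiv\xi_1$ is symmetric in spins 2 and 3. The others are $\xi_2=\Pi_{12}\xi$ and $\xi_3=\Pi_{13}\xi$, where $\Pi_{ij}$ exchanges two spins. Put $\mathbf q=\mathbf q_1$ and $\mathbf p=(\mathbf q_2-\mathbf q_3)/2$. The relation $\xi=-U_{23}\int_p\Psi$ becomes the Skorniakov–Ter-Martirosian equation [14],

$$
\lim_{\Lambda\to\infty}\Big[\int_{p<\Lambda}\Psi-\frac{\Lambda}{2\pi^2}\xi(\mathbf q)\Big]=-\frac{\gamma_{23}}{4\pi}\xi(\mathbf q). \tag{7}
$$

We assume only the following:

- Eq. (6) holds whenever one of the momenta is large.
- Eq. (7) holds for large $q$.
- $\xi$ is square integrable, which means that the two-body contact is finite.

Both bound states and off-shell amplitudes are therefore allowed. The three-body force acts as a boundary condition at $q\to\infty$, which we need not specify yet.

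Define $D=\frac12\sum_jq_j^2$ and $\mathbf B_j=\mathbf A_j-\frac13\sum_i\mathbf A_i$. For large $q$, uniformly in $\mathbf p$,

$$
G=\frac1D-\frac{\sum_j\mathbf q_j\cdot\mathbf B_j}{D^2}+O(D^{-2}).
$$

Hence $\int_{p<\Lambda}G\to\Lambda/2\pi^2-\frac{\sqrt3}{8\pi}(q+\hat{\mathbf q}\cdot\mathbf B_1)+O(1/q)$, and Eq. (7) reads

$$
(1-X\mathcal K)\xi=\mathcal V\xi+\mathcal R, \tag{8}
$$

where $X=\frac12(\Pi_{12}+\Pi_{13})$ and

$$
\begin{aligned}
\mathcal K\xi&=\frac{16\pi}{\sqrt3\,q}\int_{p}\frac{\xi(\mathbf p)}{q^2+p^2+\mathbf q\cdot\mathbf p},\\
\mathcal V\xi&=\frac1q\Big(\frac{2\gamma_{23}}{\sqrt3}-\hat{\mathbf q}\cdot\mathbf B_1\Big)\xi-\frac{8\pi}{\sqrt3\,q}\int_p\frac{\sum_j\mathbf q_j\cdot\mathbf B_j}{D^2}(\xi_2+\xi_3),\\
|\mathcal R|&\le \frac{C|\xi(\mathbf q)|}{q^2}+\frac Cq\int_p\frac{|\xi(\mathbf p)|}{(q^2+p^2)^2}.
\end{aligned} \tag{9}
$$

The matrix $X$ has eigenvalue $\nu=1$ on totally symmetric spin states and $\nu=-\frac12$ on states of mixed symmetry. The operator $\mathcal K$ multiplies $q^{-2-s}Y_{lm}(\hat{\mathbf q})$ by

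$$
I_l(s)=\frac8{\sqrt3}\int_{\pi/3}^{2\pi/3}d\theta\,P_l(2\cos\theta)\frac{\sin s\theta}{\sin\pi s},\qquad I(s)\equiv I_0(s)=\frac{8}{\sqrt3}\frac{\sin(\pi s/6)}{s\cos(\pi s/2)}. \tag{10}
$$

We use the known zeros of $1-\nu I_l(s)$ [15–17]. In the strip $|\mathrm{Re}\,s|<s_1=1.77272$, the only ones are the simple zeros $s=\pm is_0$, with $s_0=1.00624$, in the channel $\nu=1$, $l=0$. The value $s_1$ is itself a zero for $\nu=-\frac12$, $l=1$. From now on, sums over $s$ and $t$ run over $\pm is_0$, and $\delta$ is any number with $0<\delta<s_1-1$.

Appendix B shows that there are totally symmetric spin tensors $T_s$ such that

$$
\xi=\xi^{0}+\xi^\gamma+\mathbf B_1\cdot\nabla\xi^{0}+O(q^{-3-\delta}), \tag{11}
$$

$$
\xi^{0}=\sum_sq^{-2-s}T_s,\qquad \xi^\gamma=\sum_{s,\nu}b_\nu(s)\,q^{-3-s}\gamma^{(\nu)}T_s,\qquad b_\nu(s)=\frac{2/\sqrt3}{1-\nu I(1+s)}. \tag{12}
$$

Here $\gamma^{(1)}=\frac13(\gamma_{12}+\gamma_{13}+\gamma_{23})$ and $\gamma^{(-1/2)}=\gamma_{23}-\gamma^{(1)}$, so that $X\gamma^{(\nu)}T_s=\nu\gamma^{(\nu)}T_s$. Corrections of the type $\xi^\gamma$ are familiar from effective field theory without spin-orbit coupling [18,19]. Evaluating Eq. (12) gives

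$$
b_1(is_0)=0.5512+0.6324\,i,\qquad b_{-1/2}(is_0)=0.8850-0.4382\,i.
$$

The same appendix proves the sum rule

$$
\mathrm{fp}\!\int_q\xi(\mathbf q)=0. \tag{13}
$$

The finite part "fp" is the constant term of the integral over $\epsilon<q<\Lambda$. We discard the powers $\epsilon^z,\Lambda^z$ with complex $z\neq0$, and the logarithms $\ln(\epsilon/\mu)$ and $\ln(\Lambda/\mu)$. The scale $\mu$ will be our renormalization scale.

## III. Coherently coupled system

We first set up the matching for general $\mathbf A$ and then evaluate it for $\mathbf A=0$. Let the ket and the bra have total momenta $\mathbf P\pm\mathbf Q/2$, and put primes on quantities belonging to the bra. Then

$$
\langle\rho(\mathbf k,0)\rangle=3\int_{k_3}\mathrm{Tr}_{23}\,\Psi(\mathbf k+\tfrac12\mathbf Q,\mathbf k_2,\mathbf k_3)\,\Psi'(\mathbf k-\tfrac12\mathbf Q,\mathbf k_2,\mathbf k_3)^\dagger, \tag{14}
$$

with $\mathbf k+\mathbf k_2+\mathbf k_3=\mathbf P$. At large $k$, either one of the atoms 2 and 3 stays slow or all three are fast. Appendix C shows that, up to $O(k^{-6-\delta})$, Eq. (14) is the sum of the corresponding soft and hard parts,

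$$
\rho_{\rm soft}=6\,\mathrm{fp}\!\int_{k_3}\mathrm{Tr}_{23}\big[G\xi_3\xi_3'^\dagger G'^\dagger\big]_{\text{expanded through }k^{-6}\text{ at fixed }\mathbf k_3}, \tag{15}
$$

$$
\rho_{\rm hard}=3\,\mathrm{fp}\!\int_p\mathrm{Tr}_{23}\big[\Psi^0\Psi'^{0\dagger}+\Psi^1\Psi'^{0\dagger}+\Psi^0\Psi'^{1\dagger}\big]. \tag{16}
$$

In Eq. (16) the variables are $\boldsymbol\ell=\boldsymbol\ell_1=\mathbf k-\mathbf P/3$ and $\boldsymbol\ell_{2,3}=\mathbf k_{2,3}-\mathbf P/3=-\boldsymbol\ell/2\pm\mathbf p$. With $D=\frac12\sum\ell_j^2$,

$$
\begin{aligned}
\Psi^0&=\sum_s\phi_sT_s,\qquad \phi_s=\frac1D\sum_j\ell_j^{-2-s},\\
\Psi^1&=\frac1D\sum_j\xi_j^\gamma(\boldsymbol\ell_j)+\Big[\big(\mathbf B_1+\tfrac13\mathbf Q\big)\cdot\nabla_\ell+\tfrac12(\mathbf B_2-\mathbf B_3)\cdot\nabla_p\Big]\Psi^0.
\end{aligned} \tag{17}
$$

For the bra, $\mathbf Q$ changes sign.

**Two-body terms.** Define the pair field and the matrix of contact densities,

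$$
d_{\alpha\beta}=U_{\alpha\beta,\alpha'\beta'}\psi_{\alpha'}\psi_{\beta'},\qquad\mathcal C_{\alpha\beta,\alpha'\beta'}=d^\dagger_{\alpha'\beta'}d_{\alpha\beta}.
$$

Its matrix element is $6\int_{k_3}\mathrm{Tr}_3\,\xi_3\xi_3'^\dagger$. The following quantities in this integral represent derivatives:

- The mean pair momentum $\mathbf K=\mathbf P-\mathbf k_3$ represents $-\frac i2(\nabla_d-\nabla_{d^\dagger})$.
- $\mathbf Q$ represents the total derivative $-i\nabla_R$.
- $\omega=E-h_3(\mathbf k_3)$ represents $i\partial_t$ acting on $d$, and $\omega'$ represents $-i\partial_t$ acting on $d^\dagger$.

The propagator is exactly $G=(k^2+ku+w)^{-1}$, with

$$
u=\hat{\mathbf k}\cdot(\mathbf A_1-\mathbf A_2-\mathbf K+\tfrac12\mathbf Q),\qquad w=h_1(\tfrac12\mathbf Q)+h_2(\mathbf K)-\omega. \tag{18}
$$

Let $u'$ and $w'$ be obtained by $\mathbf Q\to-\mathbf Q$ and $\omega\to\omega'$. Equation (15) is then the matrix element of

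$$
\rho_{\rm soft}=\mathrm{Tr}_2\Big[\frac{\mathcal C}{k^4}-\frac{u\mathcal C+\mathcal Cu'}{k^5}+\frac{\big[(u^2-w)\mathcal C+u\mathcal Cu'+\mathcal C(u'^2-w')\big]_\mu}{k^6}\Big]. \tag{19}
$$

The same formula holds between two-atom states, by direct expansion. In three-atom states, the operators containing $K_iK_j$, $\omega$ or $\omega'$ diverge. The subscript $\mu$ denotes their finite part. By Eq. (11), the discarded terms are bilinear in $T_s$ and are therefore local three-body counterterms.

**Three-body terms.** Regard $T_s$ as the local operator that annihilates three atoms with amplitude $T_s$. The matrix of three-body contact densities is

$$
(M_{st})_{\sigma\alpha\beta,\sigma'\alpha'\beta'}=(T_{-t})^\dagger_{\sigma'\alpha'\beta'}(T_s)_{\sigma\alpha\beta}.
$$

Now take $\mathbf A=\mathbf P=\mathbf Q=0$. Setting $x=\ell_2/\ell$ and $y=\ell_3/\ell$, every integral in Eq. (16) reduces to

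$$
Y(s,t)=\frac1{\pi^2}\int_{|x-y|<1<x+y}\frac{x^{-1-s}y^{-1-t}\,dx\,dy}{(1+x^2+y^2)^2},\qquad J(s)=Y(s,-2)=\frac{\sin\frac{\pi(1+s)}6}{2\sqrt3\,\pi\cos\frac{\pi s}2}. \tag{20}
$$

These are continued analytically where necessary (Appendix D).

Suppose that $\xi_1$ is proportional to a spin tensor $v$ with $Xv=\nu v$. Since $T'$ is totally symmetric,

$$
\mathrm{Tr}_{23}(\Pi_{12}v\,T'^\dagger)=\mathrm{Tr}_{23}(\Pi_{13}v\,T'^\dagger)=\nu\,\mathrm{Tr}_{23}(vT'^\dagger).
$$

The nine products $\xi_i\xi_j'^\dagger$ therefore add up to the coefficient

$$
F_\nu(s,t)=J(-2)+2J(t)+2\nu\big[J(s)+J(2+s+t)+Y(s,t)\big]. \tag{21}
$$

The first term of Eq. (16) is $3\sum_{s,t}F_1(s,t)k^{-5-s-t}\,\mathrm{Tr}_{23}M_{st}$. Appendix D gives

$$
F_1(s,-s)=-\frac{\sqrt3}{4\pi}\,[1-I(s)], \tag{22}
$$

which vanishes at $s=\pm is_0$. The cancellation of the non-oscillating $k^{-5}$ term, found for the spinless trimer in Ref. [6], thus holds for every spin component. Adding the terms linear in $\xi^\gamma$, we obtain

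$$
\rho_{\rm hard}=\sum_s\frac{3F_1(s,s)}{k^{5+2s}}\mathrm{Tr}_{23}M_{ss}+\sum_{s,t,\nu}\Big[\frac{3b_\nu(s)F_\nu(1+s,t)}{k^{6+s+t}}\mathrm{Tr}_{23}\big(\gamma^{(\nu)}M_{st}\big)+\text{h.c.}\Big]. \tag{23}
$$

For $t=-s$, the function $F_\nu(1+s,t)$ contains $J(3)$, which is logarithmically divergent. Its finite part is

$$
J(3)\ \to\ -\frac{\ln(k/\mu)}{2\pi^2}-\frac1{12\sqrt3\,\pi}. \tag{24}
$$

This is the source of the logarithm in Eq. (5). Its dependence on $\mu$ cancels that of Eq. (19).

**Spinless bosons.** The logarithm is already present for $n=1$, where $\gamma=1/a$. Take $V=0$. Without losses we can write $T_s=\Lambda_*^s\tau$, where $\Lambda_*$ is a three-body parameter. Comparing the $k^{-5}$ term with Ref. [7] shows that $|\tau|^2$ is a universal multiple of the three-body contact $C_3=-\frac12\partial E/\partial\ln\kappa_*$.

We fix the multiple with the unitary trimer of energy $-\kappa^2$. It has $C_3=\kappa^2$ and $C_2=53.0972\,\kappa$, and its amplitude is [6,7]

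$$
\xi=\frac{2|\tau|\sin(s_0\zeta)}{q\sqrt{q^2+4\kappa^2/3}},\qquad\sinh\zeta=\frac{\sqrt3\,q}{2\kappa}.
$$

This gives $C_2=6\int_q\xi^2=3\sqrt3\,|\tau|^2(1-\mathrm{sech}\,\pi s_0)/(2\pi\kappa)$, and hence $|\tau|^2=70.14\,C_3$.

The angular average of the momentum distribution is then

$$
\begin{aligned}
\bar n(k)={}&\frac{C_2}{k^4}+\frac{6|\tau|^2}{k^5}\,\mathrm{Re}\Big[F_1(is_0,is_0)\Big(\frac{\Lambda_*}{k}\Big)^{2is_0}\Big]+\frac{\mathcal D(\mu)}{k^6}\\
&+\frac{12|\tau|^2}{a\,k^6}\,\mathrm{Re}\Big\{b_1(is_0)\Big[F_1(1+is_0,-is_0)+F_1(1+is_0,is_0)\Big(\frac{\Lambda_*}{k}\Big)^{2is_0}\Big]\Big\}+\dots,
\end{aligned} \tag{25}
$$

where $\mathcal D(\mu)=\int d^3R\,\langle d^\dagger i\partial_td+\text{h.c.}\rangle_\mu$. The first two terms are those of Refs. [6,7]. By Eq. (24), the second line contains

$$
-\frac{12}{\pi^2}\,\mathrm{Re}\,b_1(is_0)\,\frac{|\tau|^2}{a}\,\frac{\ln(k/\mu)}{k^6}=-47.0\,\frac{C_3}{a}\,\frac{\ln(k/\mu)}{k^6}. \tag{26}
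$$

Equivalently, $\mu\,d\mathcal D/d\mu=-47.0\,C_3/a$. This mixing is the OPE counterpart of the $a$-dependent three-body counterterm that Ji, Phillips and Platter found in effective-range corrections [19].

## IV. Spin-orbit coupled case

We now restore $\mathbf A$, $\mathbf P$ and $\mathbf Q$. Equation (19) is already general, so only the derivative terms of Eq. (17) remain. The $\nabla_p$ term drops out because $\mathrm{Tr}_{23}[(\mathbf B_2-\mathbf B_3)M_{st}]=0$. For the $\nabla_\ell$ term, rotational invariance and scaling give

$$
\mathrm{fp}\!\int_p\phi_t\nabla_\ell\phi_s=\frac{\hat{\boldsymbol\ell}}{\ell^{6+s+t}}\Big[-\frac{5+s+t}2F_1(s,t)+L(s,t)\Big],\qquad L(s,-s)=\frac{\sqrt3\,s}{16\pi}\,[1-I(s)]. \tag{27}
$$

The part symmetric in $s$ and $t$ is half the gradient of $\mathrm{fp}\!\int_p\phi_s\phi_t$. The antisymmetric part is $L$, and $L(s,-s)$ is computed in Appendix D.

Thus $L$ vanishes for $t=s$ by antisymmetry and for $t=-s$ by the Efimov condition $I(s)=1$. This second cancellation removes all terms proportional to $\mathbf Q\,\mathrm{Tr}_{23}M$ or $[\mathbf A,\mathrm{Tr}_{23}M]$. What remains is

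$$
-\frac32\sum_s(5+2s)F_1(s,s)\,\ell^{-6-2s}\,\mathrm{Tr}_{23}\{\hat{\boldsymbol\ell}\cdot\mathbf B_1,M_{ss}\}.
$$

Under the trace, $\mathbf B_1$ equals $\frac23(\mathbf A_1-\mathbf A_2)$. Finally we put $\boldsymbol\ell=\mathbf k-\mathbf P/3$ in the leading hard term and expand, with $\mathbf P$ representing $-\frac i2(\nabla_T-\nabla_{T^\dagger})$. We arrive at our main result:

$$
\boxed{\begin{aligned}
\rho(\mathbf k,\mathbf R)={}&\mathrm{Tr}_2\Big[\frac{\mathcal C}{k^4}-\frac{u\mathcal C+\mathcal Cu'}{k^5}+\frac{[(u^2-w)\mathcal C+u\mathcal Cu'+\mathcal C(u'^2-w')]_\mu}{k^6}\Big]\\
&+\sum_s\frac{3F_1(s,s)}{k^{5+2s}}\,\mathrm{Tr}_{23}\Big[M_{ss}+\frac{5+2s}{3k}\,\hat{\mathbf k}\cdot\big(\mathbf PM_{ss}-\{\mathbf A_1-\mathbf A_2,M_{ss}\}\big)\Big]\\
&+\sum_{s,t,\nu}\Big[\frac{3b_\nu(s)F_\nu(1+s,t)}{k^{6+s+t}}\,\mathrm{Tr}_{23}\big(\gamma^{(\nu)}M_{st}\big)+\text{h.c.}\Big]+O(k^{-6-\delta}).
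\end{aligned}} \tag{28}
$$

The ingredients are defined in Eqs. (12), (18), (20), (21) and (24). The error bound holds for every $\delta<s_1-1=0.7727\ldots$, between any two states satisfying the assumptions of Sec. II.

Let us write this out for the Raman-coupled gas. If the short-range forces conserve $S_z$ and cause no losses, the three-body boundary condition is

$$
(T_s)_{\sigma\alpha\beta}=\Lambda_{\sigma\alpha\beta}^s\,\tau_{\sigma\alpha\beta},
$$

with one three-body parameter for each of the four spin contents. Let $z_\uparrow=1$ and $z_\downarrow=-1$. Using Eq. (4), the non-analytic terms through order $r^2$ are

$$
\begin{aligned}
\psi^\dagger_{\sigma'}(\mathbf R-\tfrac12\mathbf r)\psi_\sigma(\mathbf R+\tfrac12\mathbf r)\supset{}&-\frac r{8\pi}\sum_\alpha\Big[1+\frac i2\,\mathbf r\cdot\mathbf K-\frac i4\kappa_0r_x(z_\sigma+z_{\sigma'}-2z_\alpha)\Big]d^\dagger_{\sigma'\alpha}d_{\sigma\alpha}\\
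&+6r^2\sum_{\alpha\beta}\mathrm{Re}\Big[c(5+2is_0)F_1(is_0,is_0)\big(r^2\Lambda_{\sigma\alpha\beta}\Lambda_{\sigma'\alpha\beta}\big)^{is_0}\Big]\tau^\dagger_{\sigma'\alpha\beta}\tau_{\sigma\alpha\beta}.
\end{aligned} \tag{29}
$$

Since $d_{\uparrow\uparrow}=g\psi_\uparrow^2$, $d_{\uparrow\downarrow}=\lambda\psi_\uparrow\psi_\downarrow$ and $d_{\downarrow\downarrow}=g\psi_\downarrow^2$, the order-$r$ term reproduces all four OPEs of Ref. [5].

The independence from the laser parameters ends at that order. The Raman momentum appears at order $r^2$. The Rabi coupling appears at order $r^3$, through $w$ and $w'$. In the off-diagonal components, the phase of each Efimov oscillation is set by the geometric mean of two three-body parameters.

The logarithmic term of Eq. (28) becomes

$$
\rho_{\sigma\sigma'}\supset-\frac6{\pi^2}\frac{\ln(k/\mu)}{k^6}\sum_{\alpha\beta}\mathrm{Re}\Big[(\Theta_{\sigma\alpha\beta}+\Theta^*_{\sigma'\alpha\beta})\Big(\frac{\Lambda_{\sigma\alpha\beta}}{\Lambda_{\sigma'\alpha\beta}}\Big)^{is_0}\Big]\tau^\dagger_{\sigma'\alpha\beta}\tau_{\sigma\alpha\beta}, \tag{30}
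$$

where

$$
\Theta_{\sigma\alpha\beta}=b_1(is_0)\,\bar\gamma-\tfrac12b_{-1/2}(is_0)\big(a_{\alpha\beta}^{-1}-\bar\gamma\big),\qquad\bar\gamma=\tfrac13\big(a_{\sigma\alpha}^{-1}+a_{\sigma\beta}^{-1}+a_{\alpha\beta}^{-1}\big).
$$

The mixed-symmetry channel contributes to the spin-resolved tail when the scattering lengths differ. It cancels in the spin sum.

## V. Conclusions

We have extended the OPE of the Rabi-coupled and spin-orbit coupled Bose gas from order $r$ to order $r^3$, including the Efimov effect that was left open in Ref. [5]. Every coefficient is either in closed form or given by the integral (20). The tail contains a matrix of three-body contacts, an anisotropic log-periodic term induced by spin-orbit coupling, and a logarithm proportional to the inverse scattering lengths. For spinless bosons, Eq. (25) adds one order to the tail of Refs. [6,7].

The expansion applies when $k$ is much larger than all inverse scattering lengths and other low-energy scales, and much smaller than the inverse range of the forces.

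For four or more atoms, four-body operators may add terms of their own. A four-body force is needed at first order in the effective range [20], so such terms may compete at order $k^{-6}$. Our remainder bound does not cover that case, which we leave for future work.

## Appendix A: Finite parts

We use three properties of the finite part.

**(i)** It vanishes for a homogeneous function, because the same $\mu$ is used at both ends.

**(ii)** Suppose that at large $p$, $f$ is a sum of smooth even homogeneous functions with degrees of real part $-2$, plus $O(p^{-3})$. Moving the centre of the cutoff ball by $\mathbf c$ changes its integral by a multiple of $\Lambda^2\oint d\Omega\,\mathbf c\cdot\hat{\mathbf n}f(\Lambda\hat{\mathbf n})$, plus $O(1/\Lambda)$. This tends to zero. Therefore Eqs. (13) and (15) do not depend on the centre.

**(iii)** Let $f$ be locally integrable, with $f=f^{\rm as}+O(p^{-3-m-\delta})$ at large $p$, where $m\in\{0,2\}$ and $0<\delta<1$. Here $f^{\rm as}$ is a finite sum of homogeneous functions whose degrees have real parts in $[-3-m,-2]$. Let $W(\mathbf x)$ be bounded, smooth near $0$ and $O(x^{-2})$ at infinity, and let $W_m$ be its Taylor polynomial of degree $m$. Then

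$$
\int_pW(\mathbf p/\ell)f=\mathrm{fp}\!\int_pW(\mathbf p/\ell)f^{\rm as}+\mathrm{fp}\!\int_pW_m(\mathbf p/\ell)f+O(\ell^{-m-\delta}). \tag{A1}
$$

Indeed, by (i) the error is exactly $\int_p(W-W_m)(f-f^{\rm as})$. Since $|W-W_m|\le C\min(x^{m+1},x^m)$, splitting the integral at $p=1$ and $p=\ell$ gives the bound.

Equation (A1) is a form of the expansion by regions [21] with an explicit remainder.

## Appendix B: Large-momentum behaviour of the amplitude

**The scale-invariant equation.** Let $\eta$ be locally integrable and $O(q^{-3/2})$. Suppose that at large $q$

$$
(1-X\mathcal K)\eta=c\,q^{-3}+O(q^{-2-\zeta}),
$$

with a constant $c$ and $0<\zeta<s_1$. We show that there are totally symmetric $T_s$ such that

$$
\eta=\sum_sq^{-2-s}T_s+O(q^{-2-\zeta'})\qquad\text{for every }\zeta'<\zeta. \tag{B1}
$$

Setting $\eta=0$ in a large ball changes $\mathcal K\eta$ only by a constant times $q^{-3}$, plus $O(q^{-4})$. We may therefore assume that $\eta$ is bounded and vanishes near the origin. Then $f=(1-X\mathcal K)\eta$ is $O(1/q)$ at small $q$.

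Take Mellin transforms, $\hat\eta(s)=\int_0^\infty dq\,q^{1+s}\eta$, with values in $L^2$ of the sphere. In each channel,

$$
\hat\eta=\frac{\hat f}{1-\nu I_l(s)}\qquad\text{for }-1<\mathrm{Re}\,s<-\tfrac12.
$$

The function $\hat f$ continues to $\mathrm{Re}\,s<\zeta$, with at most a simple pole at $s=1$ in the wave $l=0$. That pole is cancelled by the pole of $I_0$.

Equation (10) and the Cauchy–Schwarz inequality give $|I_l|\le C(2l+1)^{-1/2}e^{-\pi|\mathrm{Im}\,s|/3}$ away from real integers. For $l\ge1$, $I_l$ has no poles in $|\mathrm{Re}\,s|<2$, so the maximum principle extends this bound over closed substrips. Together with the zeros quoted in Sec. II, this shows that $(1-\nu I_l)^{-1}$ is bounded uniformly in $l$, except near $\pm is_0$.

The only poles of $\hat\eta$ are therefore at $\pm is_0$, with $\nu=1$ and $l=0$. Choose $T_s$ to remove them, and put $\tilde\eta=\eta-\theta(q-1)\sum_sq^{-2-s}T_s$. The Plancherel and Paley–Wiener theorems give

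$$
\int d^3q\,q^{2\zeta'+1}|\tilde\eta|^2<\infty\qquad(0<\zeta'<\zeta). \tag{B2}
$$

To obtain a pointwise bound, insert Eq. (B2) back into the equation.

- For $\zeta'<1$, Cauchy–Schwarz gives $\mathcal K\tilde\eta=O(q^{-2-\zeta'})$, and Eq. (B1) follows.
- For $\zeta'>1$, first subtract $1/q^2$ from the kernel. The difference is bounded by $Cp/[q^2(q+p)]$. The same inequality gives $\tilde\eta=c'q^{-3}+O(q^{-2-\zeta'})$, and Eq. (B2) forces $c'=0$.

**The first correction.** Let $\xi^1=\xi^\gamma+\mathbf B_1\cdot\nabla\xi^0$. We claim that $(1-X\mathcal K)\xi^1=\mathcal V\xi^0$, with integrals read as finite parts. For the part linear in $\gamma$, this follows from $\mathcal Kq^{-3-s}=I(1+s)q^{-3-s}$.

For the part linear in $\mathbf B$, note that $\Psi^0=D^{-1}\sum_j\xi_j^0$ satisfies $\mathrm{fp}\!\int_p\Psi^0=0$ for all $\mathbf q\neq0$. Apply the operator $\mathbf B_1\cdot\nabla_q+\frac12(\mathbf B_2-\mathbf B_3)\cdot\nabla_p$, which maps each $\mathbf q_j$ to $\mathbf B_j$. It turns $\Psi^0$ into

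$$
\frac1D\sum_j\mathbf B_j\cdot\nabla\xi_j^0-\frac{\sum_j\mathbf q_j\cdot\mathbf B_j}{D^2}\sum_j\xi_j^0. \tag{B3}
$$

This is the part of Eq. (6) linear in $\mathbf B$, and its finite-part integral also vanishes. The $\nabla_p$ term is odd in $\mathbf p$. The derivative $\nabla_q$ commutes with the integral, because the surface terms at $\mathbf q_{2,3}=0$ vanish by parity. This proves the claim.

**Iteration.** Equation (9) implies two bounds for $-\frac12\le\zeta<1$. If $\eta$ is locally integrable and $O(q^{-2-\zeta})$, then $\mathcal V\eta=O(q^{-3-\zeta})$. If $\xi=O(q^{-2-\zeta})$, then $\mathcal R=O(q^{-4-\zeta})$. We now proceed in three steps.

1. Square integrability of $\xi$, Eq. (7) and Cauchy–Schwarz give $\xi=O(q^{-3/2})$. The right side of Eq. (8) is then $O(q^{-5/2})$, and Eq. (B1) gives $\xi-\xi^0=O(q^{-9/4})$.
2. Put $\eta=\xi-\theta(q-1)\xi^1$. By the claim above and Eq. (A1), $(1-X\mathcal K)\eta=cq^{-3}+O(q^{-13/4})$. Equation (B1) now gives $\xi-\xi^0=O(q^{-3})$.
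3. The error in step 2 is therefore $O(q^{-3-\delta'})$ for every $\delta'<1$. A last application of Eq. (B1) gives Eq. (11).

Finally, insert Eq. (11) into Eq. (8) and use Eq. (A1) with $m=0$. All homogeneous terms cancel, leaving $q^{-3}X\,\mathrm{fp}\!\int_p\xi=O(q^{-3-\delta})$. Since $X$ is invertible, this proves Eq. (13).

## Appendix C: Expectation value of the bilocal operator

The relative momenta of the ket in Eq. (14) are $\mathbf q_1=\boldsymbol\ell+\mathbf Q/3$ and $\mathbf q_{2,3}=\boldsymbol\ell_{2,3}-\mathbf Q/6$. To first order these shifts simply add to the $\mathbf B_j$. Equations (11) and (B3) then give Eq. (17).

Since $D\ge3\ell^2/4$, the product of the two propagators has a uniform expansion in homogeneous terms of degrees $-4$, $-5$ and $-6$, with remainder $O(D^{-7/2})$. That remainder contributes $O(\ell^{-7})$. There are four kinds of products of amplitudes.

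1. **$\xi_1\xi_1'^\dagger$.** Both factors can be replaced by their asymptotic forms, with error $O(\ell^{-5-\delta})\int_pD^{-2}=O(\ell^{-6-\delta})$.

2. **$\xi_3\xi_3'^\dagger$, and equally $\xi_2\xi_2'^\dagger$.** This integrable product has asymptotic terms of order $\ell_3^{-4}$ and $\ell_3^{-5}$, with remainder $O(\ell_3^{-5-\delta})$. Apply Eq. (A1) with $m=2$ to each term of the propagator expansion. The Taylor terms give Eq. (15), the asymptotic terms contribute to Eq. (16), and the error is $O(\ell^{-6-\delta})$.

3. **$\xi_1\xi_3'^\dagger$ and its three analogues.** Replace $\xi_1$ by its asymptotic form and apply Eq. (A1) with $m=0$ to $\xi_3'$. The error is $O(\ell^{-6-\delta})$. The Taylor term is of order $\ell^{-6}$ and proportional to $\mathrm{fp}\!\int\xi'$, so it vanishes by Eq. (13).

4. **$\xi_2\xi_3'^\dagger$ and its analogue.** Split the integral at $\ell_2=\ell_3$. Where $\ell_3<\ell_2$ we have $\ell_2\ge\ell/2$, so $\xi_2$ can be replaced by its asymptotic form and included in $W$. Then argue as in case 3. The other half is treated in the same way.

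All homogeneous terms omitted from Eq. (16) are $O(\ell^{-7}\ln\ell)$. In Eq. (15), expanding in $1/\ell$ or in $1/k$ gives the same result through sixth order, because both expand the same rational function at fixed $\mathbf k_3$. This proves Eqs. (15) and (16).

## Appendix D: Loop integrals

For $\ell=1$ we have $d^3p=2\pi xy\,dx\,dy$ and $D=(1+x^2+y^2)/2$, which gives Eq. (20). The integral $Y$ converges for $\mathrm{Re}\,s<1$, $\mathrm{Re}\,t<1$ and $\mathrm{Re}(s+t)>-5$. Near $\mathrm{Re}\,s=1$ it is given by

$$
\pi^2Y(s,t)=\frac1{2(1-s)}+\int_0^\infty\frac{dx}{x^{1+s}}\Big[\int_{|1-x|}^{1+x}\frac{y^{-1-t}\,dy}{(1+x^2+y^2)^2}-\frac x2\,\theta(1-x)\Big].
$$

Expand the integrands of $F_\nu$ or of Eq. (27) about $\boldsymbol\ell_2=0$ or $\boldsymbol\ell_3=0$. Odd terms vanish on angular integration for all $s$ and $t$. Poles therefore occur only when $s$, $t$ or $s+t$ is an odd integer. Elsewhere the finite part equals the analytic continuation, and identities valid in the region of convergence continue to hold.

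We repeatedly use

$$
\int_0^\infty\frac{x^{-z}\,dx}{1+2x\cos\theta+x^2}=\frac{\pi\sin z\theta}{\sin\theta\,\sin\pi z}, \tag{D1}
$$

which also yields Eq. (10). The $y$ integral gives $J(s)=\frac1{2\pi^2}\int_0^\infty dx\,x^{-s}/(1+x^2+x^4)$, and hence the closed form in Eq. (20). At $s=3$, integrating over $x>\epsilon/k$ gives Eq. (24).

Define

$$
e_1(x)=\ln\frac{1+x+x^2}{1-x+x^2},\qquad e_2(x)=\frac x{1+x+x^2}+\frac x{1-x+x^2}.
$$

By Eq. (D1), their Mellin transforms $m_i(z)=\int_0^\infty x^{z-1}e_i\,dx$ are the even functions

$$
m_1(z)=\frac{\sqrt3\,\pi}4I(z),\qquad m_2(z)=\frac{2\pi}{\sqrt3}\frac{\cos(\pi z/6)}{\cos(\pi z/2)}.
$$

**Derivation of Eq. (22).** Put $x=\varrho\cos\vartheta$, $y=\varrho\sin\vartheta$ and $\chi=\tan\vartheta$. The variable $1+\varrho^{-2}$ runs from $2-\sin2\vartheta$ to $2+\sin2\vartheta$. For $t=-s$ the integral over it is elementary:

$$
Y(s,-s)=\frac1{2\pi^2}\int_0^\infty d\chi\,\chi^{s-1}\big(e_1-\tfrac12e_2\big)=\frac{m_1(s)-\frac12m_2(s)}{2\pi^2}.
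$$

Also $J(s)+J(-s)=m_2(s)/4\pi^2$ and $J(-2)+2J(2)=-\sqrt3/4\pi$. Substituting in Eq. (21) gives Eq. (22).

**Derivation of Eq. (27).** The derivative of $D$ cancels in the antisymmetric part. Hence $L(s,t)=\frac12[Z(s,t)-Z(t,s)]$, where at $\ell=1$

$$
Z(s,t)=\int_p\frac1{D^2}\Big(\sum_i\ell_i^{-2-t}\Big)\,\boldsymbol\ell\cdot\nabla_\ell\sum_j\ell_j^{-2-s}.
$$

Using $\boldsymbol\ell\cdot\nabla_\ell\,\ell_2^2=(1+x^2-y^2)/2$, we find

$$
Z(s,t)=-(2+s)\Big\{J(-2)+2J(t)+\tfrac12\big[N(s,-2)+N(2+s+t,-2)+N(s,t)\big]\Big\}.
$$

Here $N(s,t)$ is the integral $Y(s,t)$ with the extra factor $(1+x^2-y^2)/x^2$. Direct integration over $y$ gives

$$
2\pi^2N(s,-2)=m_2(s+2)-m_1(s+2).
$$

Polar coordinates give, first for $-1<\mathrm{Re}\,s<0$ and then by continuation,

$$
2\pi^2N(s,-s)=\int_0^\infty d\chi\,\chi^{s-1}\big[4\chi-(1+3\chi^2)e_1+\chi^2e_2\big]=m_2(s+2)-m_1(s)-3m_1(s+2).
$$

Since $2J(-s)=-m_2(s+2)/2\pi^2$ and $J(-2)+\frac12N(2,-2)=-\sqrt3/16\pi$, we obtain

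$$
Z(s,-s)=\frac{\sqrt3}{16\pi}(2+s)\,[1+I(s)]-\frac{\sin(\pi s/6)+\sqrt3\cos(\pi s/6)}{\pi\cos(\pi s/2)}.
$$

Its odd part in $s$ is $\sqrt3\,s\,[1-I(s)]/16\pi$, which is the value of $L(s,-s)$ in Eq. (27).

## References

[1] Y.-J. Lin, K. Jiménez-García and I. B. Spielman, Nature **471**, 83 (2011).

[2] Y. Li, L. P. Pitaevskii and S. Stringari, Phys. Rev. Lett. **108**, 225301 (2012).

[3] S. Tan, Ann. Phys. **323**, 2952 (2008).

[4] E. Braaten and L. Platter, Phys. Rev. Lett. **100**, 205301 (2008).

[5] R. K. Gupta and S. Tiwari, arXiv:2606.19290.

[6] Y. Castin and F. Werner, Phys. Rev. A **83**, 063614 (2011).

[7] E. Braaten, D. Kang and L. Platter, Phys. Rev. Lett. **106**, 153005 (2011).

[8] D. S. Rosa, R. M. Francisco, T. Frederico, G. Krein and M. T. Yamashita, arXiv:2607.13769.

[9] S. B. Emmons, D. Kang and L. Platter, arXiv:1604.07509.

[10] P. Zhang and N. Sun, arXiv:1801.07001.

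[11] J. Jie, R. Qi and P. Zhang, arXiv:1801.08179.

[12] Q. Guan and D. Blume, Phys. Rev. X **8**, 021057 (2018).

[13] A. N. Zulli, B. C. Mulkerin, M. M. Parish and J. Levinsen, arXiv:2501.18844.

[14] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).

[15] G. S. Danilov, Sov. Phys. JETP **13**, 349 (1961).

[16] H. W. Grießhammer, Nucl. Phys. A **760**, 110 (2005), Eq. (2.18) and Table 2.

[17] F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006).

[18] P. F. Bedaque, G. Rupak, H. W. Grießhammer and H.-W. Hammer, Nucl. Phys. A **714**, 589 (2003).

[19] C. Ji, D. R. Phillips and L. Platter, Ann. Phys. **327**, 1803 (2012).

[20] B. Bazak, J. Kirscher, S. König, M. Pavón Valderrama, N. Barnea and U. van Kolck, Phys. Rev. Lett. **122**, 143001 (2019).

[21] M. Beneke and V. A. Smirnov, Nucl. Phys. B **522**, 321 (1998).
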